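# Short proofs of the De Winter–Thas theorems on Singer groups of generalized quadrangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of the two principal results in De Winter and Thas's paper [DT14]. The classification of the linear Singer groups of the Payne derivative of $W(q)$ reduces to completing a square. The theorem that an odd Singer $p$-group with large centre forces a Payne derivation rests on the fact that an involution of a set of odd size has a fixed point.

## 1. Statements and earlier work

All generalized quadrangles (GQs) are finite and thick. A *Singer group* is an automorphism group that is sharply transitive on points. For a set $X$ of points, $X^\perp$ is the set of points collinear with, or equal to, every point of $X$.

A point $\infty$ of a GQ of order $(q,q)$ is *regular* if $|\{\infty,x\}^{\perp\perp}|=q+1$ for all $x\notin\infty^\perp$. The *Payne derivative* at $\infty$ has as points those outside $\infty^\perp$. Its lines are the lines not on $\infty$ and the sets $\{\infty,x\}^{\perp\perp}\setminus\{\infty\}$ with $x\notin\infty^\perp$.

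Let $F=\mathbb F_q$ with $q=p^h$, and let $\mathcal P(q)$ be the Payne derivative of the symplectic quadrangle $W(q)$. Put
$$\Gamma=\mathrm{PGSp}_4(q)_\infty,\qquad \Gamma^*=\mathrm{P\Gamma Sp}_4(q)_\infty .$$
A Singer group of $\mathcal P(q)$ is *linear* if it lies in $\Gamma$. Let $\mathbb S$ be the group of the $q$ symmetries with centre $\infty$.

**Theorem A** (the classification, [DT14, §§4–5]).

1. The Singer groups $G$ with $\mathbb S\le G\le\Gamma^*$ correspond bijectively, by $G\mapsto G/\mathbb S$, to the sharply transitive collineation groups of $\mathrm{AG}(2,q)$.
2. If $q$ is odd, every linear Singer group contains $\mathbb S$.
3. For every $q$, the Singer groups that contain $\mathbb S$ and lie in a given Sylow $p$-subgroup of $\Gamma$ correspond bijectively to the additive maps $\lambda:F\to F$. They are the groups $G_\lambda$ of (3) below. They centralize $\mathbb S$ and have class at most $3$.
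4. There are exactly $1+(q+1)(p^{h^2}-1)$ linear Singer groups containing $\mathbb S$. Exactly $q^2$ of them have $G/\mathbb S$ abelian.
5. Let $q\ge5$ and let $G$ be any Singer group of $\mathcal P(q)$. If $p\nmid h$, then $G$ is linear. If $G\mathbb S/\mathbb S$ is abelian, then $G$ is linear and contains $\mathbb S$.

**Theorem B** ([DT14, Theorem 2.2], the corrected main theorem of [DT08]). Let $\mathcal Q$ be a GQ of order $(s,t)$ with a Singer $p$-group $G$, where $p$ is odd and $|Z(G)|^3\ge|G|$. Then $t=s+2$, $|Z(G)|=s+1=|G|^{1/3}$, and $\mathcal Q$ is the Payne derivative of a GQ of order $(s+1,s+1)$ at a regular point.

### Previously known proofs

Bamberg and Giudici [BG] first showed that $\mathcal P(q)$ has many Singer groups. The linear ones for odd $q$ were classified in [DT14] and, according to [FL], independently by Chen.

The crux is Theorem A(2). Its proof in [DT14] uses the translation structure of $W(q)$ at a line, Benson's congruence, antiregularity and a count of root elations. Part (3) is then obtained by a separate argument in the affine plane. The abelian case also uses a classification of abelian collineation groups of planes.

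Feng and Li [FL] went further. For $q\ge5$ they determined all Singer groups when $q$ is odd, and all linear ones when $q$ is even. They encode a linear group by a function $F^3\to F$ and solve the resulting functional equations.

For Theorem B, the shortest route I know in the literature combines three results:

- Higman's inequality;
- Yoshiara's lemma [Y] that, when $\gcd(s,t)>1$, every conjugacy class of $G$ meets $1^\perp$, which rests on Benson's eigenvalue congruence;
- the construction of a GQ from a spread of symmetry [P, DS].

I have not seen Chen's work or the text of [DT08].

### What is new

The theorems are known, and the contribution is their proofs.

- **Theorem A.** As in [DT14], we intersect $G$ with an abelian normal subgroup of a Sylow subgroup. We read that subgroup as a space of quadratic polynomials, and completing the square determines the intersection at once. This gives (2) and (3) together, with none of the geometric results or functional equations above.
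- **Theorem B.** A parity argument replaces Benson's congruence, and the larger quadrangle is built directly. The proof is self-contained and uses only counting.

The only substantial result quoted is the following, which [DT14] and [FL] also use:

> For $q\ge5$, $\operatorname{Aut}\mathcal P(q)=\Gamma^*$ [GJS, Corollary 2.4].

It is needed only in A(5). Section 4, which is not needed for either theorem, shows that the same method also settles the linear case in characteristic $2$ that [DT14] left open and [FL] solved.

## 2. Proof of Theorem A

### Coordinates and part (1)

Define $W(q)$ by the form $X_0Y_3-X_3Y_0+X_1Y_2-X_2Y_1$, and take $\infty=\langle(0,0,0,1)\rangle$. Write the point $\langle(1,x,y,z)\rangle$ of $\mathcal P(q)$ as $(x,y,z)=(v,z)$, with $v\in F^2$. On two such vectors the form takes the value $z'-z+\det(v,v')$.

The elements of $\Gamma$ are the affine maps that preserve the $z$-direction and multiply this expression by a scalar. These are
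$$(v,z)\mapsto\bigl(Tv+u,\ (\det T)z+\det(Tv,u)+c\bigr),\qquad T\in \mathrm{GL}_2(q),\ u\in F^2,\ c\in F.$$
Also $\Gamma^*=\Gamma\rtimes\operatorname{Aut}F$. Forgetting $z$ gives a surjection $\pi:\Gamma^*\to \mathrm{A\Gamma L}_2(q)$ with kernel $\mathbb S=\{(v,z)\mapsto(v,z+c)\}$.

Suppose $\mathbb S\le G\le\Gamma^*$. Then $|G|=q\,|\pi(G)|$. Since $\mathbb S$ is transitive on each fibre $\{v\}\times F$, the group $G$ is transitive if and only if $\pi(G)$ is. This proves (1).

### The Sylow subgroup

Maps are composed from right to left. Consider the following elements of $\Gamma$:
$$d_a:(x,y,z)\mapsto(x+a,\ y,\ z-ay),$$
$$[r,b,c]:(x,y,z)\mapsto(x,\ y+rx+b,\ z+bx+c).$$
We have $d_ad_{a'}=d_{a+a'}$. The maps $[r,b,c]$ compose by adding coordinates, so they form an abelian group $A$, which we write additively. Note that $\mathbb S=\{[0,0,c]\}$. Substitution gives
$$d_a^{-1}[r,b,c]\,d_a=[r,\ b+ar,\ c+2ab+a^2r].\tag{1}$$
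So $[r,b,c]$ transforms as the polynomial $rX^2+2bX+c$ does under $X\mapsto X+a$.

The products $d_a[r,b,c]$ therefore form a group $U$ of order $q^4$, with $A\trianglelefteq U$. Since $|\Gamma|=q^3|\mathrm{GL}_2(q)|$, it is a Sylow $p$-subgroup of $\Gamma$. Every linear Singer group has order $q^3$, so it is conjugate to a subgroup of $U$. Conjugation preserves $\mathbb S$.

### Parts (2) and (3)

Let $G\le U$ be a Singer group, and put $N=G\cap A$. As $G$ is transitive on $x$-coordinates, $GA=U$. Both $G$ and the abelian group $A$ normalize $N$. Hence
$$|N|=q^2\quad\text{and}\quad N\trianglelefteq U.\tag{2}$$

**Lemma.** *If $q$ is odd or $\mathbb S\le G$, then $N$ equals $N_0:=\{[0,b,c]:b,c\in F\}$.*

*Proof.* Otherwise, since $|N|=|N_0|$, there is some $n=[r,b,c]\in N$ with $r\ne0$. By (2), $N$ is closed under the difference operators $\Delta_a n=(d_a^{-1}nd_a)-n$. By (1),
$$\Delta_a\Delta_1n=\Delta_a[0,\ r,\ 2b+r]=[0,0,2ar].$$
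Thus $\mathbb S\le N$ when $q$ is odd. When $q$ is even this holds by hypothesis.

We may therefore change $c$ freely and complete the square: $[r,b,b^2/r]\in N$. This nonidentity element fixes the point $(-b/r,0,0)$, a contradiction. ∎

Since $\mathbb S\le N_0$, part (2) follows.

By (1), the map $d_a[r,b,c]\mapsto(a,r)$ is a homomorphism from $U$ onto $(F^2,+)$ with kernel $N_0$. Under the hypothesis of the Lemma, $G$ is the full preimage of a subgroup of order $q$ that projects onto the first coordinate. Such a subgroup is the graph of a unique additive map $\lambda:F\to F$. So $G$ equals
$$G_\lambda=\{\,d_a[\lambda(a),b,c]:a,b,c\in F\,\}.\tag{3}$$

Conversely, each $G_\lambda$ is a group, being the preimage of a subgroup. It is sharply transitive because $d_a[\lambda(a),b,c]$ sends the origin to $(a,b,c-ab)$.

Finally, (1) shows that $1<\mathbb S<N_0<U$ is a central series of $U$. This proves part (3).

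### Part (4)

The group $G_0$ is the kernel of the map $\Gamma\to\mathrm{GL}_2(q)$ that records $T$. The $q+1$ Sylow $p$-subgroups of $\mathrm{GL}_2(q)$ meet pairwise trivially. So $\Gamma$ has $q+1$ Sylow $p$-subgroups, and any two meet in $G_0$. There are $p^{h^2}$ additive maps $F\to F$, which gives the total $1+(q+1)(p^{h^2}-1)$.

The group $\pi(G_\lambda)$ consists of the maps $(x,y)\mapsto(x+a,\ y+\lambda(a)x+b)$. Two of them commute exactly when $\lambda(a)a'=\lambda(a')a$. So $\pi(G_\lambda)$ is abelian exactly when $\lambda(a)=\lambda(1)a$ for all $a$. This gives $1+(q+1)(q-1)=q^2$ groups.

### Part (5)

By [GJS], $G\le\Gamma^*$. If $p\nmid h=|\Gamma^*:\Gamma|$, the $p$-group $G$ lies in the normal subgroup $\Gamma$.

Now suppose that $K=\pi(G)$ is abelian. Being transitive, it has order $q^2$, so $\mathbb S\le G$. By Sylow's theorem we may assume $K\le H\rtimes\operatorname{Aut}F$, where $H=\pi(U)$.

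Choose $g\in K$ whose image $\sigma$ generates the image of $K$ in $\operatorname{Aut}F$. Let $\sigma$ have order $m$, and write $q=q_0^m$. On the central factors $\pi(N_0)\cong F$ and $H/\pi(N_0)\cong F^2$ of $H$, conjugation by $g$ acts as $\sigma$. Hence $|K\cap H|\le|C_H(g)|\le q_0^3$, and
$$q_0^{2m}=|K|\le m\,q_0^3 .$$
If $m\ge2$, this forces $m=q_0=2$, that is, $q=4$. So $m=1$ and $G$ is linear. ∎

## 3. Proof of Theorem B

Identify the points of $\mathcal Q$ with the elements of $G$, which acts by left multiplication. Put $Z=Z(G)$ and $q=s+1$.

### Step 1: the parameters

We use Higman's inequality $t\le s^2$ [PT, 1.2.3]. For completeness, its standard proof is recalled at the end of this section.

Since $|G|=(s+1)(st+1)$, both $q$ and $st+1$ are powers of $p$. Moreover $q-1$ divides $(st+1)-1$. As $p^i-1\mid p^j-1$ implies $i\mid j$, the number $st+1$ is a power of $q$. But
$$q<st+1\le s^3+1<q^3 .$$
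Hence $st+1=q^2$. It follows that $t=s+2$ and $|G|=q^3$.

### Step 2: the centre is a line

Let $D=1^\perp$. Then $g^\perp=gD$ for all $g$, and $D=D^{-1}$ because collinearity is symmetric.

Let $1\ne z\in Z$. The points $z$ and $z^{-1}$ are distinct, so the set
$$C=\{z,z^{-1}\}^\perp=zD\cap z^{-1}D$$
has size $s+1=q$ or $t+1=q+2$. In either case $|C|$ is odd.

Since $z$ is central, inversion interchanges $zD$ and $z^{-1}D$. It therefore preserves $C$, and so it fixes an element of $C$. In a group of odd order that element must be $1$. Hence $z$ is collinear with $1$.

It follows that the points of $Z$ are pairwise collinear. A GQ has no triangles, so they lie on one line. By hypothesis $|Z|\ge q$. Therefore $|Z|=q$ and $Z$ is a line.

### Step 3: an affine plane

Steps 3 and 4 are a direct version of the classical construction in [P, DS].

The $q^2$ cosets of $Z$ are lines, which we call *vertical*. The group $Z$ acts sharply transitively on each of them. For a nonvertical line $M$, define the *block* $\overline M$ to be the set of the $q$ vertical lines that meet $M$.

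Two distinct vertical lines have exactly $q$ transversals, one through each point of either line. These transversals form a single $Z$-orbit, so they all have the same block. This gives two facts.

- **(a)** Two distinct vertical lines lie in exactly one block.
- **(b)** For each block $B$, exactly $q$ lines $M$ have $\overline M=B$. They partition the set of points $x$ with $xZ\in B$.

By (a), the vertical lines and the blocks form a $2$-$(q^2,q,1)$ design, that is, an affine plane of order $q$. So there are $q^2+q$ blocks, in $q+1$ parallel classes of size $q$.

### Step 4: the larger quadrangle

Define a geometry $\mathcal Q'$ as follows.

- Its points are the points of $\mathcal Q$ (called *old*), the blocks, and a symbol $\infty$.
- Its lines are the sets $M\cup\{\overline M\}$ with $M$ nonvertical, and the parallel classes with $\infty$ adjoined.

There are $q^3+q^2+q+1$ points, and each line has $q+1$ points. Using (b), each point is on $q+1$ lines, and two points are on at most one line. An old point $x$ is collinear with a block $B$ exactly when $xZ\in B$.

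We check that any three pairwise collinear points lie on one line.

- *Three old points.* They lie on a line of $\mathcal Q$. That line is nonvertical, because they are collinear in $\mathcal Q'$.
- *Two old points $x,y$, joined by $M$.* The third point is a block containing $xZ$ and $yZ$. By (a) it is $\overline M$.
- *One old point $x$.* The other two would be distinct parallel blocks that both contain $xZ$, which is impossible.
- *No old point.* All three lie in one parallel class with $\infty$ adjoined.

So a point off a line $L$ is collinear with at most one point of $L$. The number of points off $L$ that are collinear with some point of $L$ is therefore $(q+1)\cdot q\cdot q$. This accounts for all points off $L$. Thus $\mathcal Q'$ is a GQ of order $(q,q)$.

The points outside $\infty^\perp$ are the old points. For an old point $x$, the set $\{\infty,x\}^\perp$ consists of the $q+1$ blocks containing $xZ$. No two of these are parallel, and their only common member is $xZ$. Hence
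$$\{\infty,x\}^{\perp\perp}=\{\infty\}\cup xZ .$$
So $\infty$ is regular, and Payne derivation at $\infty$ restores exactly the vertical lines. The derivative is $\mathcal Q$. ∎

**Proof of Higman's inequality** (Cameron's argument; see [PT, §1.2]). Fix noncollinear points $x,y$. There are $d=s^2t-st-s+t$ points $w$ collinear with neither. For each such $w$ let $m_w=|\{x,y,w\}^\perp|$. Double counting gives
$$\sum m_w=(t^2-1)s,\qquad \sum m_w(m_w-1)=(t^2-1)t .$$
After division by $t^2-1$, the inequality $(\sum m_w)^2\le d\sum m_w^2$ becomes $t(s-1)(s^2-t)\ge0$. ∎

## 4. The remaining linear groups in characteristic 2

**Proposition.** *Let $q=2^h$. Exactly $(q+1)\,q\,(q-1)^2\,2^{(h-1)(h-2)/2}$ linear Singer groups do not contain $\mathbb S$.*

The proof lists these groups explicitly.

*Proof.* Let $G\le U$ be such a group. Statement (2) still holds for $N=G\cap A$.

**The possibilities for $N$.** The group $N$ meets the stabilizer $U_0=\{[r,0,0]\}$ of the origin trivially. So
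$$N=\{[\tau(b,c),b,c]:b,c\in F\}$$
for an additive map $\tau:F^2\to F$. We have $\tau\neq0$ because $\mathbb S\not\le N$.

Now $\Delta_a[r,b,c]=[0,ar,a^2r]$. So $N$ is normal in $U$ exactly when $\tau$ vanishes on $K_r=\{(b,b^2/r):b\in F\}$ for every nonzero value $r$ of $\tau$.

For $r\ne r'$, the subgroups $K_r$ and $K_{r'}$ meet trivially, so they span $F^2$. Hence $\tau$ has exactly one nonzero value $\omega$. Since $K_\omega$ is the kernel of $(b,c)\mapsto b^2+\omega c$, we get
$$\tau(b,c)=\omega\,\varphi(b^2+\omega c)$$
for a nonzero additive map $\varphi:F\to\mathbb F_2$. Conversely, the $(q-1)^2$ pairs $(\omega,\varphi)$ give distinct normal subgroups $N$.

**The possibilities for $G$, given $N$.** We have
$$G=\bigcup_{a\in F}d_a[\mu(a),0,0]\,N$$
for a unique function $\mu:F\to F$. Put
$$\kappa=\mu^2+\omega\mu\ \ \text{(pointwise)},\qquad \beta(a,a')=\varphi\bigl(a'^2\kappa(a)\bigr).$$
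By (1), such a union is a group exactly when
$$\mu(a+a')=\mu(a)+\mu(a')+\omega\,\beta(a,a')\quad\text{for all }a,a'.\tag{4}$$
In that case $\mu(0)=0$. The group then has order $q^3$ and meets $U_0$ trivially, so it is a Singer group.

The additive map $u\mapsto u^2+\omega u$ has kernel $\{0,\omega\}$, and its image is a hyperplane $I$ of $F$ over $\mathbb F_2$. Applying this map to (4) shows that $\kappa:F\to I$ is additive. Putting $a=a'$ in (4) shows that the bilinear form $\beta$ is alternating.

Conversely, take an additive $\kappa:F\to I$ for which $\beta$ is alternating. Choose an additive $\lambda$ with $\lambda^2+\omega\lambda=\kappa$. The solutions of (4) with this $\kappa$ are $\mu=\lambda+\omega f$, where $f:F\to\mathbb F_2$ is any of the $q$ quadratic forms with polar form $\beta$.

**The count.** The pairing $(w,a')\mapsto\varphi(a'^2w)$ is nondegenerate. So $\kappa\mapsto\beta$ is a bijection from additive maps $F\to F$ to $\mathbb F_2$-bilinear forms on $F$. Also $I$ is the annihilator of a unique $e\ne0$.

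The admissible $\kappa$ thus correspond to the alternating forms on $F/\{0,e\}$, of which there are $2^{(h-1)(h-2)/2}$. None of the resulting groups is $G_0$, so each lies in exactly one of the $q+1$ Sylow $2$-subgroups of $\Gamma$. Multiplying the factors gives the stated number. ∎

## 5. Remarks on the statements in [DT14]

1. The set $\mathbf B(\ell)$ of [DT14, Theorem 4.8] is, in our coordinates, the set of graphs of additive maps in $U/N_0\cong F^2$. The map $\eta$ of that theorem is $\lambda\mapsto G_\lambda$. So Theorem A contains the classification stated there as Theorem 4.10.

2. For even $q$, [DT14] finds only one group with abelian quotient. The correct number is $q^2$, as in A(4). For example, $\lambda(a)=a$ gives an abelian quotient of exponent $4$. Also, for a prime $p\ge5$ there are $p^2$ Singer groups of $\mathcal P(p)$, and by Theorem B none is abelian. This corrects Theorem 4.11 there.

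3. The lower bound called "exponential" in [DT14] is $p^{h^2}$, which follows from A(3). It is exponential in $h^2$ rather than in $q$. No bound exponential in $q$ is possible: a group of order $p^{3h}$ is generated by $3h$ elements, so for $q\ge5$ there are at most $|\Gamma^*|^{3h}=q^{O(h)}$ Singer groups.

4. Thickness is implicit in [DT14, Theorem 2.2]. It is necessary, as the $p\times p$ grid with its translation group shows.
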